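\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title{Sharp localisation of a biased random walk\\on the range of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article concerns the biased random walk on the range of a two-sided simple random walk in $\Z^d$. For $d\geq5$, Croydon showed that the environment determines its position at time $n$ up to an error $o(\log n)$. We extend this to $d\geq 4$, reduce the error to order one, and identify its limiting law. In the remaining transient dimension, $d=3$, we show that the walk still moves on the scale $\log n$, and that the limit theorem for the error holds about one of a tight number of sites determined by the environment. However, Sinai's one-dimensional rule no longer locates the walk. The proof uses the connectivity of the range above a given height in place of cut-times.
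\end{abstract}

\section{Introduction}

An external field can slow down a particle in a disordered medium, by pushing it into places from which the only way out is against the field. On supercritical percolation clusters, this makes the speed vanish once the bias is strong enough \cite{BGP,FH,SAS}; see \cite{BF} for a survey. Near criticality, the bends of the backbone are expected to act as traps too \cite{BD}. To isolate this effect, Croydon \cite{Croydon} modelled the backbone by the path of a simple random walk, and proved in dimensions $d\geq5$ that any bias confines the particle to a logarithmic scale. Here we determine how precisely the particle is localised, and study the lower dimensions.

We first describe the model. Under a probability measure $\bP$, let $(S_k)_{k\geq0}$ and $(S_{-k})_{k\geq0}$ be independent simple random walks on $\Z^d$ started from $0$. The range of $S$ is the graph $\cG$ with vertices $S_k$ and edges $\{S_k,S_{k+1}\}$, $k\in\Z$. Call the first coordinate $h(x):=x^{(1)}$ the height of $x$. Given $\beta>1$, equip the edges with conductances
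\begin{equation}\label{cond}
\mu_{\{x,y\}}:=\beta^{\max\{h(x),h(y)\}},
\end{equation}
and let $\mu(x)$ be the total conductance of the edges at $x$. The biased random walk $X$ jumps from $x$ to a neighbour $y$ in $\cG$ with probability $\mu_{\{x,y\}}/\mu(x)$. Its quenched law from $x$ is $\bP^\cG_x$, and its annealed law is $\mathbb{P}:=\int\bP_0^\cG(\cdot)\,{\rm d}\bP$.

The main theorem of \cite{Croydon} states that, for $d\geq 5$, there are $S$-measurable random variables $L_n$, converging in distribution, such that
\begin{equation}\label{old}
\frac{X_n}{\log n}-L_n\rightarrow0\quad\mbox{in $\mathbb{P}$-probability.}
\end{equation}
(The published version also contains an aging result.) Later work has treated biased walks on the range of a biased walk \cite{CH}, weakly biased walks on the range of a branching random walk \cite{And}, and the unbiased walk on $\cG$ for $d=4$ \cite{CS}. To our knowledge, neither the error term nor the range of dimensions in (\ref{old}) has been improved.

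To state our result, we need to define the traps. For vertices $x,y$, let $m_\cG(x,y)$ be the largest $\ell$ such that some path in $\cG$ from $x$ to $y$ stays at heights at least $\ell$. Set
\[\cC(x,r):=\{y:m_\cG(x,y)>h(x)-r\},\qquad N:=\frac{\log n}{\log\beta}.\]
Given $n\geq2$, we say that $k\in\Z$ is a \emph{summit time}, and that $S_k$ is a \emph{summit}, if every $j$ with $S_j\in\cC(S_k,N)$ satisfies $h(S_j)\leq h(S_k)$, with strict inequality when $j<k$. Thus one must descend by at least $N$ from a summit in order to climb above it. Let $Y_n$ be the first summit visited by $X$, with $Y_n:=0$ if there is none.

There are two limiting objects. For the first, let $W$ be a two-sided Brownian motion in $\R^d$ with covariance matrix $d^{-1}I$, and put $H:=W^{(1)}$. Following \cite{NP}, call $t$ a $1$-maximum if, on each side of $t$, $H$ falls below $H_t-1$ before it exceeds $H_t$. Of the two $1$-maxima $t_-<0<t_+$ adjacent to $0$, let $b$ be the one for which the minimum of $H$ between it and $0$ is larger. This is Sinai's localisation point \cite{Sinai} for the potential $-H$. We set $L_\beta:=W_b/\log\beta$.

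For the second, let $(\hat S_j)_{j\geq0}$ be the simple random walk from $0$ conditioned to stay in $\{h\leq0\}$. It jumps from $x$ to a lattice neighbour $y$ with probability $(1-h(y))/(2d(1-h(x)))$. Extend it to negative times by requiring $(\hat S_{-1-j}+e_1)_{j\geq0}$ to be an independent copy of $(\hat S_j)_{j\geq0}$. We will see that the invariant measure $\hat\mu$ given by (\ref{cond}) on the range of $\hat S$ is almost surely finite. Let $\xi$ be a $\Z^d$-valued random variable with
\[\bP(\xi=x)=\bE\left(\hat\mu(x)/\hat\mu(\Z^d)\right).\]

\begin{thm}\label{main}
Let $\beta>1$ and $d\geq3$.
\begin{itemize}
\item[(a)] We have $\lim_{K\to\infty}\liminf_{n\to\infty}\mathbb{P}(K^{-1}\log n\leq|X_n|\leq K\log n)=1$.
\item[(b)] Under $\mathbb{P}$, $X_n-Y_n$ converges in distribution to $\xi$.
\item[(c)] There are $S$-measurable sets $\mathcal{Z}_n\subset\Z^d$ such that $\mathbb{P}(Y_n\in\mathcal{Z}_n)\to1$ and
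\[\lim_{K\to\infty}\limsup_{n\to\infty}\bP(|\mathcal{Z}_n|>K)=0.\]
\item[(d)] If $d\geq4$, then there is an $S$-measurable vertex $Z_n$ with $\mathbb{P}(Y_n=Z_n)\to1$, and
\[\left(\frac{Z_n}{\log n},\,X_n-Z_n\right)\rightarrow(L_\beta,\xi)\]
in distribution under $\mathbb{P}$, where $L_\beta$ and $\xi$ are independent.
\end{itemize}
\end{thm}

\begin{rem}
Part (d) contains (\ref{old}), with $L_n=Z_n/\log n$. It is the analogue for this model of Golosov's refinement \cite{Golosov} of Sinai's theorem. Since $\xi$ is not constant, the fluctuations are exactly of order one. The condition $d\geq3$ is necessary: for $d\leq2$, the graph $\cG$ is the whole lattice and $X$ is ballistic.
\end{rem}

The proof in \cite{Croydon} observes $X$ at the cut-points of $S$, and the two-sided path has none when $d\leq4$. We work instead with $m_\cG$, which is, up to sign, the communication height from the theory of metastability \cite{BdH}. The relevant part of $\cG$ has only $O(N^2)$ vertices, whereas a descent of $\delta N$ costs a factor $n^\delta$, so crude resistance bounds suffice to show that $X$ reaches a summit and stays near it. To find the environment around that summit, we replace a bounded piece of the path at its top, and check that this barely changes the probability that $X$ selects it.

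The additional difficulty for $d=3$ is that $S$ has macroscopic loops, which offer $X$ shortcuts out of one-dimensional traps. We show that $m_\cG$ nevertheless has a scaling limit determined by $W$. This leads to a finite, non-empty set of times $\cP^*$, which marks the summits of the Brownian trace that can be reached from the origin with the least descent (see Section \ref{detsec} for the definition).

\begin{thm}\label{three}
Let $\beta>1$ and $d=3$. Every distributional limit point $(W,V)$ of the tight sequence $((N^{-1}S_{\lfloor N^2t\rfloor})_{t\in\R},N^{-1}X_n)$ satisfies $V\in W(\cP^*)$ almost surely. Moreover, the events $\{|\cP^*|=1\}$ and $\{W_b\notin W(\cP^*)\}$ both have positive probability.
\end{thm}

For $d\geq4$, the proof of Theorem \ref{main} gives $V=W_b$. So Sinai's rule locates the walk exactly when $d\geq4$. For $d=3$, we have not been able to decide whether the choice among the points of $\cP^*$ is asymptotically determined by $S$. In that dimension, we therefore prove neither that $\mathcal{Z}_n$ can be taken to be a single vertex, nor that $X_n/\log n$ has a unique limit law.

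Section \ref{detsec} analyses the biased random walk on deterministic paths that converge in a suitable sense. Section \ref{srwsec} shows that the simple random walk converges in this sense, identifies the environment around $Y_n$, and proves the two theorems.

\section{Biased random walk on the range of a deterministic path}\label{detsec}

The definitions of $\cG$, $X$ and the summits apply to any two-sided nearest-neighbour path with $S_0=0$ and infinite range. In this section the paths are deterministic. We write $\tau_A$ for the hitting time of $A$ by $X$, and $c$ for positive constants depending only on $d$ and $\beta$. We begin with three electrical estimates.

\begin{lem}\label{network}
Suppose that $r>0$ and that $C:=\cC(x,r)$ is finite.
\begin{itemize}
\item[(a)] For $u\geq1$, $\bP_x^\cG(\tau_{C^c}\leq u)\leq c|C|u\beta^{-r}$.
\item[(b)] For $y\in C$, $\bP_x^\cG(\tau_{C^c}<\tau_y)\leq c|C|^2\beta^{h(x)-r-m_\cG(x,y)}$.
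\item[(c)] If for each $y\in C$ there is a $z\in A$ with $m_\cG(y,z)\geq h(y)-r'$, then $\bE_x^\cG(\tau_{A\cup C^c})\leq c|C|^2\beta^{r'}$.
\end{itemize}
\end{lem}
\begin{proof}
Every vertex satisfies $\beta^{h(y)}\leq\mu(y)\leq2d\beta^{h(y)+1}$. The outer boundary $\partial C$ of $C$ in $\cG$ lies at heights at most $h(x)-r$, so $\mu(\partial C)\leq c|C|\beta^{h(x)-r}$. By reversibility, $\bP^\cG_x(X_v=y)\leq\mu(y)/\mu(x)$. Summing over $y\in\partial C$ and $1\leq v\leq u$ gives (a).

Next, let $D$ be finite and $x,z\in D$. The expected number of visits to $z$ before leaving $D$, starting from $x$, is $\mu(z)g_D(x,z)$. Here $g_D$ is symmetric and $g_D(x,z)\leq g_D(z,z)=R_{\rm eff}(z,D^c)$, the effective resistance (see \cite[Chapter 2]{LP}). The expected number of visits is thus at most
\[\mu(z)\min\{R_{\rm eff}(x,D^c),R_{\rm eff}(z,D^c)\}.\]
For (b), we may assume $y\neq x$, and take $D=(C\cup\partial C)\setminus\{y\}$. An optimal self-avoiding path from $x$ to $y$ lies in $C$, so $R_{\rm eff}(x,D^c)\leq|C|\beta^{-m_\cG(x,y)}$. Now sum over $z\in\partial C$. For (c), we may assume $x\notin A$, and take $D=C\setminus A$. Following a self-avoiding path from $z\in D$ towards $A$ until it leaves $D$ gives $R_{\rm eff}(z,D^c)\leq|C|\beta^{r'-h(z)}$. Now sum over $z\in D$.
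\end{proof}

We next define the continuous counterpart of $m_\cG$. Let $W:\R\to\R^d$ be continuous with $W_0=0$, and put $H:=W^{(1)}$. A \emph{chain} from $s$ to $t$ is a sequence $I_0,\dots,I_q$ of compact intervals with rational endpoints such that $s\in I_0$, $t\in I_q$ and $W(I_{i-1})\cap W(I_i)\neq\emptyset$ for $1\leq i\leq q$. (Similar chains are used in \cite{Shiraishi} to study distances in the Brownian trace.) The level of a chain is the minimum of $H$ on $\bigcup_iI_i$. Let $m(s,t)$ be the supremum of the levels of chains from $s$ to $t$. Then $m$ is symmetric, and
\begin{equation}\label{ultra}
\min_{[s,t]}H\leq m(s,t)\leq\min\{H_s,H_t\},\qquad m(s,u)\geq\min\{m(s,t),m(t,u)\},
\end{equation}
where $[s,t]$ denotes the interval between $s$ and $t$. It follows that $|m(s,t)-m(s',t)|$ is at most the oscillation of $H$ on $[s,s']$, so $m$ is continuous. If $W_s=W_t$, then $m(s,t)=H_t$. If $W$ is injective, then $m(s,t)=\min_{[s,t]}H$. Define the \emph{prominence} $\rho$ and the set $\cP$ by
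\[\rho(t):=H_t-\sup\{m(t,s):H_s>H_t\},\qquad\cP:=\{t:\rho(t)>1\}.\]
Note that $\rho(t)=0$ unless $H$ has a local maximum at $t$. For the rest of this section we assume the following.
\begin{itemize}
\item[(W1)] $|W_t|\to\infty$ as $|t|\to\infty$, and there are arbitrarily large $r$ for which $W(\R)$ is disjoint from $\Gamma_r:=\{x:|x|=r,\ h(x)\geq-r/2\}$.
\item[(W2)] The values of $H$ at distinct times of local maximum are distinct.
\item[(W3)] There is no $t$ with $\rho(t)=1$.
\end{itemize}

\begin{lem}\label{cont}
(a) For all $s,\ell\in\R$, the set $\{t:m(s,t)\geq\ell\}$ is compact.\\
(b) If $t\in\cP$, $s\neq t$ and $H_s\geq H_t$, then $m(t,s)\leq H_t-\rho(t)$. Consequently, $W_s\neq W_t$ whenever $t\in\cP$ and $s\neq t$; distinct $t,t'\in\cP$ satisfy $m(t,t')<\min\{H_t,H_{t'}\}-1$; and $\cP$ is locally finite.\\
(c) For every $s\in\R$, there is a $t\in\cP$ with $m(s,t)>H_s-1$.
\end{lem}
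\begin{proof}
For (a), take $r>\max\{|W_s|,2(1-\ell)\}$ as in (W1). The image of a chain from $s$ of level above $\ell-1$ is connected and misses the sphere of radius $r$, so it lies inside that sphere. Hence the set is bounded, and it is closed by continuity.

The inequality in (b) holds by definition if $H_s>H_t$. If $H_s=H_t$, then by (W2) $s$ is a limit of times at which $H>H_t$, and the inequality follows by continuity. The first two consequences are immediate. The third follows from the second, (\ref{ultra}) and the local uniform continuity of $H$.

For (c), we may assume $s\notin\cP$. Then $\rho(s)<1$ by (W3), so some $u$ has $H_u>H_s$ and $m(s,u)>H_s-1$. Choose $\ell$ with $H_s-1<\ell<\min\{m(s,u),H_u-1\}$, and let $t$ maximise $H$ on $\{m(s,\cdot)\geq\ell\}$. If $H_v>H_t$, then $m(s,v)<\ell$, and so $m(t,v)<\ell$ by (\ref{ultra}). Therefore $\rho(t)\geq H_t-\ell\geq H_u-\ell>1$.
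\end{proof}

By the lemma, the set $\cP^*(s)$ of maximisers of $m(s,\cdot)$ over $\cP$ is finite and non-empty, and $\cP^*(t)=\{t\}$ for $t\in\cP$. We write $\cP^*:=\cP^*(0)$.

Now consider paths $S^n$, where $n$ runs through an infinite set of positive integers, and recall that $\beta^N=n$. We say that $S^n$ \emph{converges regularly} to $W$ if the following hold.
\begin{itemize}
\item[(S1)] $N^{-1}S^n_{\lfloor N^2t\rfloor}\to W_t$, locally uniformly in $t$.
\item[(S2)] For each $R$ there is a $T$ such that, for large $n$, $|S^n_k|>RN$ whenever $|k|>TN^2$.
\item[(S3)] If $W_s=W_t$, then there are integers $i_n,j_n$ with $i_n/N^2\to s$, $j_n/N^2\to t$ and $S^n_{i_n}=S^n_{j_n}$.
\item[(S4)] For each time $t$ of local maximum of $H$, there are $\varepsilon>0$ and integers $k_n=k_n(t)$ with $k_n/N^2\to t$ such that, for large $n$, $k_n$ is the first maximiser of $h(S^n_j)$ over $|j-k_n|\leq\varepsilon N^2$, and
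\[\lim_{K\to\infty}\limsup_{n\to\infty}\sum_{j:\,K<|j-k_n|\leq\varepsilon N^2}\beta^{h(S^n_j)-h(S^n_{k_n})}=0.\]
\end{itemize}
These conditions pass to subsequences. We assume them for the rest of the section, write $S$ and $\cG$ for $S^n$ and its range, and put $p_n(t):=S_{k_n(t)}$.

\begin{lem}\label{levels}
(a) Given $r,T_0>0$, there is a $T$ such that, for large $n$: if $|i|\leq T_0N^2$ and $S_j\in\cC(S_i,rN)$, then $|j|\leq TN^2$. In particular, $|\cC(S_i,rN)|=O(N^2)$.\\
(b) If $i_n/N^2\to s$ and $j_n/N^2\to t$, then $N^{-1}m_\cG(S_{i_n},S_{j_n})\to m(s,t)$.
\end{lem}
\begin{proof}
By (S1), the sets in (a) are contained in $\cC(0,r'N)$ for some fixed $r'$. Take $R>2r'$ such that $W(\R)$ misses $\Gamma_R$. These two sets are at a positive distance, so by (S1) and (S2) the edges of $N^{-1}\cG$ also miss $\Gamma_R$ for large $n$. Hence $\cC(0,r'N)$ lies in the ball of radius $RN$, and (S2) gives (a).

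For (b), take a chain from $s$ to $t$, and apply (S3) at one point of each intersection $W(I_{i-1})\cap W(I_i)$. The corresponding segments of $S$ form a path from $S_{i_n}$ to $S_{j_n}$. By (S1), its minimal height divided by $N$ is at least the level of the chain minus $o(1)$. This gives the lower bound.

Conversely, by (S1) and (a), the vertices of an optimal path from $S_{i_n}$ to $S_{j_n}$ are visited only at times in some $[-TN^2,TN^2]$, with $T$ a fixed integer. Divide $[-T,T]$ into finitely many compact rational intervals on which $H$ oscillates by at most $\varepsilon$. To each vertex of the path assign a time $j$ at which it is visited, using $i_n$ and $j_n$ at the ends, and an interval containing $j/N^2$. By (S1), the images under $W$ of consecutive intervals are at distance $o(1)$. As there are finitely many intervals, these images intersect once $n$ is large. Hence
\[m(i_n/N^2,j_n/N^2)\geq N^{-1}m_\cG(S_{i_n},S_{j_n})-\varepsilon-o(1),\]
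and the continuity of $m$ completes the proof.
\end{proof}

This allows us to match the summits with the points of $\cP$.

\begin{lem}\label{summits}
(a) If $t\in\cP$, then $k_n(t)$ is a summit time for large $n$. Moreover, for $1\leq r<\rho(t)$,
\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup_{n\to\infty}\Sigma_{n,K}=0,\quad\mbox{where}\quad\Sigma_{n,K}:=\sum_{\substack{j:\,|j-k_n(t)|>K,\\ S_j\in\cC(p_n(t),rN)}}\beta^{h(S_j)-h(p_n(t))}.
\end{equation}
(b) Given $T$, for large $n$ every summit time in $[-TN^2,TN^2]$ equals $k_n(t)$ for some $t\in\cP\cap[-T,T]$.
\end{lem}
\begin{proof}
Take $\varepsilon$ from (S4), and consider the $O(N^2)$ times $j$ with $S_j\in\cC(p_n(t),rN)$ and $|j-k_n(t)|>\varepsilon N^2$. There is an $\eta>0$ such that, for large $n$, all of them satisfy $h(S_j)\leq h(p_n(t))-\eta N$. Otherwise Lemma \ref{levels} would give a limit point $s\neq t$ with $H_s\geq H_t$ and $m(t,s)\geq H_t-r$, contrary to Lemma \ref{cont}(b). Together with (S4), this proves (a).

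If (b) fails, then along a subsequence there are summit times $k_n'$, not of the stated form, with $k_n'/N^2\to t\in[-T,T]$. If $H_s>H_t$, then $S_{\lfloor sN^2\rfloor}\notin\cC(S_{k_n'},N)$ for large $n$, and so $m(t,s)\leq H_t-1$. Thus $\rho(t)\geq1$, and $t\in\cP$ by (W3). By (S1), for large $n$ we have $S_{k_n'}\in\cC(p_n(t),N)$ and $p_n(t)\in\cC(S_{k_n'},N)$. Since $k_n'$ and $k_n(t)$ are both summit times, they are equal, which is a contradiction.
\end{proof}

We can now follow $X$ up to the time $\tau$ at which it first visits a summit.

\begin{propn}\label{select}
(a) If $j_n/N^2\to s$, then
\[\bP^\cG_{S_{j_n}}\left(\tau\leq n/2,\ Y_n=p_n(t)\mbox{ for some }t\in\cP^*(s)\right)\to1.\]
(b) Suppose that $W$ is injective, and that $t_-<0<t_+$ are consecutive points of $\cP$ with $m(0,t_-)\neq m(0,t_+)$. If $b\in\{t_-,t_+\}$ gives the larger value, then $\bP_0^\cG(Y_n=p_n(b))\to1$.
\end{propn}
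\begin{proof}
Let $x=S_{j_n}$ and $C=\cC(x,2N)$. By Lemma \ref{network}(a), $X$ leaves $C$ by time $n$ with probability $O(N^2/n)$. There is a $\delta>0$ such that, for large $n$, every $y\in C$ has $m_\cG(y,p)\geq h(y)-(1-\delta)N$ for some summit $p$. Indeed, otherwise Lemmas \ref{levels} and \ref{summits}(a) would give a limit point $s'$ with $m(s',t)\leq H_{s'}-1$ for all $t\in\cP$, contrary to Lemma \ref{cont}(c). By Lemma \ref{network}(c), the mean of $\min\{\tau,\tau_{C^c}\}$ is $O(N^4n^{1-\delta})$. Hence $\tau\leq n/2$ with probability tending to one.

Let $\ell^*:=\max_\cP m(s,\cdot)$, and choose $\ell<\ell^*$ so that no $t\in\cP$ has $m(s,t)\in[\ell,\ell^*)$. By Lemmas \ref{levels} and \ref{summits}, for large $n$ the summits in $C':=\{y:m_\cG(x,y)>\ell N\}$ are exactly the $p_n(t)$ with $t\in\cP^*(s)$. By Lemma \ref{network}(b), the probability of leaving $C'$ before visiting one of them is at most $n^{\ell-\ell^*+o(1)}$. This proves (a).

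For (b), suppose $b=t_+$; the other case is the same. As $m(0,t)=\min_{[0,t]}H$, we have $\cP^*\subset[b,\infty)$. By (S1), Lemma \ref{levels}(a) and injectivity, there are $\varepsilon_n\to0$ such that $|i-j|\leq\varepsilon_nN^2$ whenever $S_i,S_j\in\cC(0,2N)$ and $|S_i-S_j|\leq1$. So every path in $\cC(0,2N)$ from $0$ to some $p_n(t)$, $t\in\cP^*$, meets
\[F_n:=\{S_j:|j-k_n(b)|\leq\varepsilon_nN^2\}.\]
It follows that $\bP_0^\cG(\tau_{F_n}\leq\tau)\to1$. Part (a) with $s=b$ applies to every sequence of starting points in $F_n$, so $\min_{y\in F_n}\bP_y^\cG(Y_n=p_n(b))\to1$. The strong Markov property gives the result.
\end{proof}

It remains to describe $X$ after time $\tau$. Write $\theta_kS:=(S_{k+j}-S_k)_{j\in\Z}$. The parity of $x\in\Z^d$ will mean that of the sum of its coordinates. For a two-sided path $\gamma$ with $\gamma_0=0$ and $K\geq1$, consider the invariant measure given by (\ref{cond}) on the graph traced by $(\gamma_j)_{|j|\leq K}$. Let $\pi_K(\gamma,u)$ be its normalised restriction to the vertices with the parity of $u$. Before normalisation, each parity class has mass equal to the total conductance of the edges. If $\sum_j\beta^{h(\gamma_j)}<\infty$, then $\pi_\infty(\gamma,u)$ is also defined, and is the limit of $\pi_K(\gamma,u)$ in the total variation distance $\|\cdot\|$.

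\begin{propn}\label{equil}
For $t\in\cP$,
\[\lim_{K\to\infty}\limsup_{n\to\infty}\max_{n/2\leq u\leq n}\left\|\bP^\cG_{p_n(t)}\left(X_u-p_n(t)\in\cdot\right)-\pi_K(\theta_{k_n(t)}S,u)\right\|=0.\]
\end{propn}
\begin{proof}
Fix $r\in(1,\rho(t))$. Translate space and time so that $p_n(t)=0$ and $k_n(t)=0$; this multiplies all conductances by the same constant. Let $\bar X$ be the walk from $0$ on the network induced by $\cC(0,rN)$, and let $\bar\pi_u$ be its invariant measure, restricted to the parity of $u$ and normalised. By Lemma \ref{network}(a), $X$ and $\bar X$ can be coupled to agree up to time $n$ outside an event of probability $O(N^2n^{1-r})$. The edges of this network that $S$ does not traverse during $[-K,K]$ have total conductance at most $c\Sigma_{n,K}$, while the edges at $0$ have total conductance at least one. So, for large $n$,
\begin{equation}\label{pik}
\max_u\|\bar\pi_u-\pi_K(S,u)\|\leq c\Sigma_{n,K}.
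\end{equation}
By (\ref{tail}), it now suffices to show that the distance $d_n(u)$ between the law of $\bar X_u$ and $\bar\pi_u$ tends to zero uniformly in $u\geq n/2$. Note that $d_n(u)$ is non-increasing in $u$, since one step of $\bar X$ maps $\bar\pi_u$ to $\bar\pi_{u+1}$.

By compactness, we may assume that the translated paths converge pointwise to a path $\gamma$. By (\ref{tail}) and Fatou's lemma, $\sum_j\beta^{h(\gamma_j)}<\infty$. The walk from $0$ on the range of $\gamma$ is thus positive recurrent with period two, so its law at time $v$ is at a distance $d_\infty(v)\to0$ from $\pi_\infty(\gamma,v)$. Fix $v$, and choose $K$ with $\limsup_n\Sigma_{n,K}<\beta^{-v}$. For large $n$, the vertices within graph distance $v$ of $0$ are then visited only during $[-K,K]$, and the same holds for $\gamma$. Hence $\bar X_v$ eventually has the law of the walk on the range of $\gamma$ at time $v$. Also, $\bar\pi_v\to\pi_\infty(\gamma,v)$ by (\ref{pik}). Therefore $\limsup_n\sup_{u\geq n/2}d_n(u)\leq d_\infty(v)$, and we let $v\to\infty$.
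\end{proof}

\section{Biased random walk on the range of a transient random walk}\label{srwsec}

From now on $d\geq3$, $S$ is the two-sided simple random walk, and $W$ is the Brownian motion of the introduction. Our first aim is to verify the assumptions of Section \ref{detsec}. We use the following classical facts, for which see \cite{MP}. Almost surely, $W$ is transient and does not return to $0$; the local maxima of $H$ are countable, occur at non-zero times and have distinct values, and likewise for the local minima. For $d\geq4$, $W$ is almost surely injective. For $d=3$, the image of a non-trivial interval is almost surely non-polar.

\begin{lem}\label{brown}
Almost surely, $W$ satisfies (W1)--(W3).
\end{lem}
\begin{proof}
The probability that $W(\R)$ misses $\Gamma_r$ does not depend on $r$. It is positive, since each half of $W$ can leave the ball through the opening in $\Gamma_r$ and never return. So, with positive probability, $W(\R)$ misses $\Gamma_r$ for infinitely many integers $r$. This event belongs to the trivial $\sigma$-field $\bigcap_T\sigma(W_t:|t|\geq T)$, and (W1) follows. Property (W2) was recalled above.

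A time of positive prominence is the maximiser $t_I$ of $H$ on some rational interval $I$. There are countably many random variables $\rho(t_I)$, so some $r>0$ is an atom of none of their laws. Almost surely, no time has prominence $r$, and Brownian scaling gives (W3).
\end{proof}

For (S3), we need to know that three-dimensional random walk paths which come close also meet. This is a form of Lawler's hittability estimate \cite{Lawler}, and we include a proof of the version required. For $I=[s_1,s_2]$, write $S(I):=\{S_j:j/N^2\in I\}$ and $I^\varepsilon:=[s_1,s_2+\varepsilon]$.

\begin{lem}\label{glue}
Let $d=3$, $I=[s_1,s_2]$, $J=[t_1,t_2]$ and $0<\varepsilon<t_1-s_2$. Then
\[\lim_{\eta\to0}\limsup_{N\to\infty}\bP\left({\rm dist}(S(I),S(J))\leq\eta N,\ S(I^\varepsilon)\cap S(J^\varepsilon)=\emptyset\right)=0.\]
\end{lem}
\begin{proof}
We may assume $s_1=0$. Write $G$ for the Green function of the simple random walk and $B(z,r)$ for Euclidean balls. We use two standard properties of capacity (see \cite[Chapter 6]{LL}). First, ${\rm Cap}(A)\geq(\sum_{x,y}G(x,y)\nu(x)\nu(y))^{-1}$ for any probability measure $\nu$ on $A$. Second, by the last-exit decomposition, for large $r$ a walk started in $B(z,2r)$ hits $A\subset B(z,2r)$ before leaving $B(z,4r)$ with probability at least $c\,{\rm Cap}(A)/r$.

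We have $\bE\sum_{i,j=1}^lG(S_i,S_j)\leq cl^{3/2}$. Take $l$ to be a small multiple of $r^2$, and apply Markov's inequality and the first property to the empirical measure. This gives an $\alpha>0$ such that, for large $r$, the sites visited before leaving $B(z,2r)$ by a walk started in $B(z,r+1)$ have capacity at least $\alpha r$ with probability at least $1-2^{-18}$.

For $\delta>0$, let $D_\delta$ be the event that, during $[0,(t_2+\varepsilon)N^2]$, the walk stays in $B(0,N/\delta)$ and never spends $\varepsilon N^2/2$ consecutive steps in a ball of radius $2\delta N$. By Donsker's theorem, $\lim_{\delta\to0}\limsup_N\bP(D_\delta^c)=0$. Fix $\delta$, put $r_i:=4^{i+1}\eta N$, and let $q$ be maximal with $r_q\leq\delta N$. Then $q\to\infty$ as $\eta\to0$. Choose a set $\Lambda$ of $O_\delta(4^{3q})$ sites that comes within $\eta N$ of every point of $B(0,N/\delta)$.

Let $E$ be the event that, for every $z\in\Lambda$ such that $S(I)$ meets $B(z,r_0)$, at least $q/2$ of the indices $0\leq i<q$ satisfy
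\begin{equation}\label{cap}
{\rm Cap}\left(S(I^\varepsilon)\cap B(z,2r_i)\right)\geq\alpha r_i.
\end{equation}
After the first visit to $B(z,r_0)$, consider for each $i<q$ the piece of the walk between its exits from $B(z,r_i)$ and from $B(z,2r_i)$. By the strong Markov property, at least half of these pieces have capacity below the corresponding $\alpha r_i$ with probability at most $2^q2^{-9q}=4^{-4q}$. If $S(I)$ meets $B(z,r_0)$ and $D_\delta$ holds, then all the pieces lie in $S(I^\varepsilon)$. Thus $\bP(D_\delta\setminus E)=O_\delta(4^{-q})$.

Let $\sigma$ be the first time $j\geq t_1N^2$ at which ${\rm dist}(S_j,S(I))\leq\eta N$. The event $E\cap\{\sigma\leq t_2N^2,\ |S_\sigma|\leq N/\delta\}$ is determined by the walk up to time $\sigma$. On this event, choose $z\in\Lambda$ within $\eta N$ of $S_\sigma$, and note that $S(I)$ meets $B(z,r_0)$. For each $i$ satisfying (\ref{cap}), the walk after time $\sigma$ hits $S(I^\varepsilon)$ between its exits from $B(z,r_i)$ and $B(z,r_{i+1})$ with conditional probability at least $c\alpha$. On $D_\delta$, it leaves $B(z,r_q)$ before time $(t_2+\varepsilon)N^2$. So the probability in the statement is at most
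\[\bP(D_\delta^c)+O_\delta(4^{-q})+(1-c\alpha)^{q/2}.\]
Let $N\to\infty$, then $\eta\to0$, and then $\delta\to0$.
\end{proof}

The next estimate, which is of the type underlying \cite{Golosov}, will give (S4).

\begin{lem}\label{max}
Let $k$ be the first maximiser of $h(S_j)$ over a finite interval $I\subset\Z$. Then, for $K\geq1$,
\[\bE\sum_{j\in I:\,|j-k|>K}\beta^{h(S_j)-h(S_k)}\leq cK^{-1/2}.\]
Moreover, $\sum_{j\in\Z}\beta^{h(\hat S_j)}<\infty$ almost surely.
\end{lem}
\begin{proof}
Let $\zeta$ be the lazy walk $(-h(S_j))_{j\geq0}$. Its steps have characteristic function $\varphi(v)=1-(1-\cos v)/d$, which lies in $[0,e^{-cv^2}]$ for $|v|\leq\pi$. By reflection, for $y\geq0$ and $j\geq 1$,
\begin{align}
\bP\Big(\zeta_j=y,\ \min_{i\leq j}\zeta_i\geq0\Big)&=\bP(\zeta_j=y)-\bP(\zeta_j=y+2)\nonumber\\
&=\frac1\pi\int_{-\pi}^\pi\varphi(v)^j\sin((y+1)v)\sin v\,{\rm d}v\leq c(y+1)j^{-3/2}.\label{refl}
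\end{align}
Reflection also gives $\bP(\min_{i\leq l}\zeta_i\geq-y)=\bP(-y\leq\zeta_l\leq y+1)$, which lies between $c^{-1}(l+1)^{-1/2}$ and $c(y+1)(l+1)^{-1/2}$. By the Markov property,
\[\sum_{K\leq j\leq l}\bE\Big(\beta^{-\zeta_j}\,\Big|\,\min_{i\leq l}\zeta_i\geq0\Big)\leq c\sum_{K\leq j\leq l}j^{-3/2}\left(\frac{l+1}{l-j+1}\right)^{1/2}\leq cK^{-1/2},\]
uniformly in $l$. Given $k$, the process $h(S_k)-h(S_{k+j})$ is a copy of $\zeta$ conditioned to stay non-negative until the end of $I$. The same holds for $h(S_k)-h(S_{k-1-j})-1$, unless $k=\min I$. This proves the first claim. For the second, $\bP(h(\hat S_j)=-y)$ is $y+1$ times the left-hand side of (\ref{refl}), so the sum has finite mean.
\end{proof}

\begin{propn}\label{couple}
Every sequence of integers tending to infinity has a subsequence along which copies $S^n$ of $S$ can be coupled with $W$ so that $S^n$ converges regularly to $W$ almost surely.
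\end{propn}
\begin{proof}
Consider the following countable family of random variables: the rescaled, linearly interpolated path; the times $N^{-2}\max\{|k|:|S_k|\leq RN\}$, for $R\in\mathbb{N}$; and, for each non-trivial compact rational interval $I$, the element
\[\left(\beta^{h(S_{k+j})-h(S_k)}\mathbf{1}_{\{k+j\in N^2I\}}\right)_{j\in\Z}\]
of $\ell^1(\Z)$, where $k$ is the first maximiser of $h(S)$ on $N^2I$. Each is tight as $n\to\infty$. For the path, this is Donsker's theorem. For the times, it follows from the central limit theorem and the bound $c(RN/|x|)^{d-2}$ on the probability of reaching $B(0,RN)$ from $x$. For the elements of $\ell^1(\Z)$, it follows from Lemma \ref{max}. By the theorems of Prokhorov and Skorokhod, along a subsequence there is a coupling in which all of them converge almost surely. This gives (S1) and (S2). It also gives (S4), because every time of local maximum is the unique maximiser of $H$ on some rational interval containing it in its interior.

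If $d\geq4$, then $W$ is injective and (S3) is trivial. If $d=3$, take rational $I,J,\varepsilon$ as in Lemma \ref{glue}. By (S1) and that lemma,
\[\bP\left(W(I)\cap W(J)\neq\emptyset,\ S^n(I^\varepsilon)\cap S^n(J^\varepsilon)=\emptyset\right)\to0.\]
Pass to a further subsequence along which these probabilities are summable for every such triple. The Borel--Cantelli lemma then gives (S3).
\end{proof}

To prove a convergence or tightness statement, it is enough to prove it along some further subsequence of any given subsequence. So we assume from now on that $n$ runs through a sequence provided by Proposition \ref{couple}. The results of Section \ref{detsec} then hold almost surely, and yield annealed statements by bounded convergence.

We turn to the environment around $Y_n$. For $M\geq2$, an \emph{$M$-cap} is a nearest-neighbour path $\omega=(\omega_0,\dots,\omega_{|\omega|})$ with $\omega_0=0$ and $h(\omega_{|\omega|})=0$, whose other heights lie in $[1,M]$ and include $M$. Its \emph{apex} is its first vertex at height $M$. For $h(z)=0$, let $Q_{M,z}$ be the probability measure on $M$-caps ending at $z$ with weights proportional to $(2d)^{-|\omega|}$.

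\begin{lem}\label{caps}
As $M\to\infty$, the joint law under $Q_{M,z}$ of the path seen from its apex and the parity of the apex converges to that of $\hat S$ and an independent fair bit. The convergence is in the sense of finite-dimensional distributions, and is uniform in $z$.
\end{lem}
\begin{proof}
We first recall, by the classical Choquet--Deny argument, why $h$ is the only non-negative function $F$ on $\Z^d\cap\{h\geq0\}$ that is harmonic on $\{h\geq1\}$, vanishes on $\{h=0\}$ and has $F(e_1)=1$. These functions form a compact convex set under pointwise convergence, so by the Krein--Milman theorem we may assume that $F$ is extreme. For $i\geq2$, the translates $F(\cdot\pm e_i)$ are dominated by $2dF$, and so are multiples of $F$. Thus $F(x)=F_1(h(x))\prod_{i\geq2}c_i^{x^{(i)}}$ with $c_i>0$, and
\[F_1(y+1)-2F_1(y)+F_1(y-1)=-F_1(y)\sum_{i\geq2}(c_i+c_i^{-1}-2).\]
Being concave and non-negative, $F_1$ is non-decreasing. Its second differences cannot stay below a negative constant, so every $c_i$ equals one and $F=h$.

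Let $f(x)$ be the probability that a simple random walk from $x$ leaves $\{1\leq h\leq M-1\}$ at $0$, and $g(x)$ the probability that it leaves $\{1\leq h\leq M\}$ at $z$. Under $Q_{M,z}$, the apex equals $a$ with probability proportional to $f(a-e_1)g(a)$. Given $a$, the two parts of the cap are independent. The later part is the Doob $g$-transform of the walk from $a$. The earlier part, reversed, steps to $a-e_1$ and continues as the Doob $f$-transform. For fixed $x$ with $h(x)\leq0$,
\[\frac{g(a+x)}{g(a)}\to1-h(x),\qquad\frac{f(a-e_1+x)}{f(a-e_1)}\to1-h(x),\]
uniformly in $a$ and $z$. Indeed, by harmonicity these ratios are locally bounded, and the previous paragraph identifies each of their limit points. This proves convergence to $\hat S$ conditionally on $a$, uniformly in $a$ and $z$. Taking $x=e_2$ shows that the law of the apex is asymptotically invariant under translation by $e_2$, so its parity is asymptotically uniform.
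\end{proof}

Let $\kappa_n$ be the summit time of $Y_n$. It is defined with probability tending to one, and we disregard the complementary event.

\begin{lem}\label{local}
Let $\psi:\R^d\to[0,1]$ be Lipschitz, and let $\Phi$ be a bounded function of finitely many steps of a two-sided path. For $\sigma\in\{0,1\}$,
\[\mathbb{E}\left(\psi(Y_n/N)\Phi(\theta_{\kappa_n}S)\mathbf{1}_{\{\kappa_n\equiv\sigma\ ({\rm mod}\ 2)\}}\right)-\tfrac12\,\mathbb{E}\left(\psi(Y_n/N)\right)\bE\big(\Phi(\hat S)\big)\to0.\]
\end{lem}
\begin{proof}
Fix $M$. Consider the piece of $S$ between its last visit to height $h(Y_n)-M$ before $\kappa_n$ and its first such visit after $\kappa_n$. For $N>M$, this piece has the form $U_n+\Omega_n$, where $U_n$ is its starting point and $\Omega_n$ is an $M$-cap whose apex is reached at time $\kappa_n$. By Proposition \ref{select}(a) and (\ref{tail}), the length $|\Omega_n|$ is tight. Since $0\notin\cP$, the piece contains time $0$ with probability tending to zero. Given any functions $\phi_n:\Z^d\to[0,1]$, put
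\[a_n(\omega):=(2d)^{|\omega|}\,\mathbb{E}\left(\phi_n(U_n)\mathbf{1}_{\{\Omega_n=\omega\}}\right).\]
We claim that, for $M$-caps $\omega,\omega'$ with the same endpoint,
\begin{equation}\label{swap}
a_n(\omega)-a_n(\omega')\to0.
\end{equation}

For $i\geq1$, let $E_i(\omega)$ be the event that $S$ follows a translate of $\omega$ during $[i,i+|\omega|]$. For $i\leq-1$, use the interval $[i-|\omega|,i]$ instead. On $E_i(\omega)$, let $u_i$ be the starting point of this copy of $\omega$, and let $w_i(S,\omega)$ be the quenched probability that $\kappa_n$ is the time at which it reaches its apex. Then
\[a_n(\omega)=\sum_{i\neq0}\bE\left(\phi_n(u_i)w_i(S,\omega)\,|\,E_i(\omega)\right)+o(1).\]
Let $S^{[i]}$ be obtained by replacing this copy by a copy of $\omega'$, shifting in time the part of the path on the far side from time $0$. This leaves $u_i$ unchanged, and maps $\bP(\cdot|E_i(\omega))$ to $\bP(\cdot|E_i(\omega'))$. Hence $a_n(\omega)-a_n(\omega')\leq(2d)^{|\omega|}\bE(\Delta_n)+o(1)$, where
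\[\Delta_n:=\sum_{i\neq0}\mathbf{1}_{E_i(\omega)}\left(w_i(S,\omega)-w_i(S^{[i]},\omega')\right)^+\leq1.\]
As the roles of $\omega$ and $\omega'$ can be exchanged, (\ref{swap}) will follow if $\Delta_n\to0$ almost surely in the coupling.

By Proposition \ref{select}(a), we need only consider the terms whose apex time is $k_n(t)$ for some $t\in\cP^*$. Fix $t$, restrict to those $n$ for which there is such a term, and mark the objects associated with the modified path by a tilde. The paths $\tilde S^n$ also converge regularly to $W$, with $\tilde k_n(t)$ the new apex time and $\tilde p_n(t')=p_n(t')$ for $t'\neq t$. Indeed, (S1), (S2) and (S4) are preserved because the two caps are fixed and have the same endpoints and height. Condition (S3) is preserved because $W_t$ is not a double point, by Lemma \ref{cont}(b).

Let $F_n$ be the union of the vertex sets of the old and new caps. The two graphs differ only in edges with both ends in $F_n$, so we can couple $X$ and $\tilde X$ until they hit $F_n$. On $\{Y_n=p_n(t)\}$, they hit $F_n$ before any $p_n(t')$ with $t'\in\cP^*\setminus\{t\}$. By Proposition \ref{select}(a) for $\tilde S^n$, outside an event of vanishing probability $\tilde X$ has then visited no summit before hitting $F_n$. Since $W_t$ is not a double point, (S1) and (S2) show that $\tilde S^n$ visits $F_n$ only at times $tN^2+o(N^2)$. So Proposition \ref{select}(a) with $s=t$ shows that, from $F_n$, the first summit visited by $\tilde X$ is $\tilde p_n(t)$ with probability tending to one. Therefore $w_i(S^{[i]},\omega')\geq w_i(S,\omega)-o(1)$, which proves (\ref{swap}).

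The measures $\omega\mapsto(2d)^{-|\omega|}a_n(\omega)$ on the countable set of $M$-caps are tight. By (\ref{swap}), each of their limit points is a non-negative linear combination of the $Q_{M,z}$. Writing $z_n$ for the endpoint of $\Omega_n$, we obtain
\[\mathbb{E}\left(\phi_n(U_n)\Psi(\Omega_n)\right)-\mathbb{E}\Big(\phi_n(U_n)\int\Psi\,{\rm d}Q_{M,z_n}\Big)\to0\]
for every bounded $\Psi$. For large $M$, $\Phi(\theta_{\kappa_n}S)$ is a function of $\Omega_n$. The parity of $\kappa_n$ is the sum of those of $U_n$ and the apex of $\Omega_n$, and $(Y_n-U_n)/N\to0$ in probability. Take $\phi_n(x)$ to be $\psi(x/N)$ times the indicator of a parity class, and sum over the two classes. Letting $M\to\infty$ and applying Lemma \ref{caps} completes the proof.
\end{proof}

We are now ready to prove the two theorems.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x\in\Z^d$, and let $\psi$ be as in Lemma \ref{local}. The times $\tau$ and $\kappa_n$ both have the parity of $Y_n$. By the strong Markov property at $\tau$ and Propositions \ref{select}(a) and \ref{equil},
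\[\lim_{K\to\infty}\limsup_{n\to\infty}\left|\mathbb{E}\Big(\psi(Y_n/N)\big[\mathbf{1}_{\{X_n-Y_n=x\}}-\pi_K(\theta_{\kappa_n}S,n-\kappa_n)(x)\big]\Big)\right|=0.\]
By Lemma \ref{local}, the term involving $\pi_K$ can be replaced by $\frac12\bE(\pi_K(\hat S,0)(x)+\pi_K(\hat S,1)(x))$. As $K\to\infty$, this converges to $\bP(\xi=x)$, since $\hat\mu$ is finite by Lemma \ref{max} and gives equal mass to the two parity classes. Thus
\begin{equation}\label{indep}
\mathbb{E}\left(\psi(Y_n/N)\mathbf{1}_{\{X_n-Y_n=x\}}\right)-\mathbb{E}\left(\psi(Y_n/N)\right)\bP(\xi=x)\to0.
\end{equation}
Taking $\psi=1$ gives (b). From (b) and Proposition \ref{select}(a), in the coupling we have
\begin{equation}\label{dist}
{\rm dist}\left(X_n/N,W(\cP^*)\right)\to0
\end{equation}
in probability. Since $W(\cP^*)$ is finite and does not contain $0$, this gives (a).

For (c), let $\mathcal{Z}_n$ be the set of summits in $\cC(0,N)$. By Lemmas \ref{levels}(a) and \ref{summits}(b), $\limsup_n|\mathcal{Z}_n|<\infty$ almost surely in the coupling. Each $t\in\cP^*$ has $m(0,t)>-1$ by Lemma \ref{cont}(c), so $p_n(t)\in\mathcal{Z}_n$ for large $n$. Proposition \ref{select}(a) now gives (c).

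Finally, let $d\geq4$, and let $Z_n$ be the most likely value of $Y_n$ under $\bP_0^\cG$, with ties broken by a fixed ordering of $\Z^d$. As $W$ is injective, $\cP$ is the set of $1$-maxima of $H$. The numbers $m(0,t_-)$ and $m(0,t_+)$ are values of $H$ at distinct local minima, so they differ. By Proposition \ref{select}(b), almost surely in the coupling, $Z_n=p_n(b)$ for large $n$ and $\bP_0^\cG(Y_n=Z_n)\to1$. In particular, $Z_n/\log n\to W_b/\log\beta$. Together with (\ref{indep}), this proves (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Tightness follows from Donsker's theorem and Theorem \ref{main}(a). Apply Proposition \ref{couple} to a subsequence along which the pair converges. Then $(W,X_n/N)\to(W,V)$ in distribution. The finite set $W(\cP^*)$ is a measurable function of $W$, whose law is fixed, so by Lusin's theorem it can be included in this convergence. Now (\ref{dist}) gives $V\in W(\cP^*)$.

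With positive probability, $|W_t+|t|e_1|<0.1$ for $|t|\leq10$, and $|W_t|>5$ for $|t|\geq10$. On this event, let $t_0$ maximise $H$ on $[-10,10]$. A chain from $t_0$ of level at least $-2$ has connected image, and so stays within $[-2.1,2.1]$. Hence $t_0\in\cP$. Moreover, $0\leq H_{t_0}<0.1$ and $m(0,t_0)\geq-0.2$. Any other $t\in\cP$ has $m(t_0,t)<-0.9$ by Lemma \ref{cont}(b), and therefore $m(0,t)<-0.9$ by (\ref{ultra}). So $\cP^*=\{t_0\}$.

For the last claim, consider the event that $|H_t-(2-2|t-1|)|<0.1$ for $t\in[-1,2]$, which has positive probability. On it, whatever the rest of the path does, $b$ is the maximiser of $H$ on $[-1,2]$. Furthermore, $b\in[0.9,1.1]$, and $1.7<H<2.1$ on this interval. The set $W([0.9,1.1])$ is non-polar. So, with positive conditional probability, $W$ hits it after time $2$, and $H$ then exceeds $2.1$ before falling to $1.5$. In that case some $s$ has $H_s>H_b$ and $m(b,s)\geq1.5$, whence $\rho(b)<1$. Thus $b\notin\cP$, and $W_b\notin W(\cP)$ by Lemma \ref{cont}(b).
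\end{proof}

\begin{thebibliography}{99}

\bibitem{And} G.~Andriopoulos, \emph{Invariance principles for random walks in random environment on trees}, arXiv:1812.10197.

\bibitem{BD} M.~Barma and D.~Dhar, \emph{Directed diffusion in a percolation network}, J. Phys. C \textbf{16} (1983), 1451--1458.

\bibitem{BF} G.~Ben~Arous and A.~Fribergh, \emph{Biased random walks on random graphs}, arXiv:1406.5076.

\bibitem{BGP} N.~Berger, N.~Gantert and Y.~Peres, \emph{The speed of biased random walk on percolation clusters}, Probab. Theory Related Fields \textbf{126} (2003), 221--242.

\bibitem{BdH} A.~Bovier and F.~den Hollander, \emph{Metastability: a potential-theoretic approach}, Springer, 2015.

\bibitem{Croydon} D.~A.~Croydon, \emph{Slow movement of a random walk on the range of a random walk in the presence of an external field}, Probab. Theory Related Fields \textbf{157} (2013), 515--534; arXiv:1203.0405.

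\bibitem{CH} D.~A.~Croydon and M.~Holmes, \emph{Biased random walk on the trace of biased random walk on the trace of\,\dots}, Comm. Math. Phys. \textbf{375} (2020), 1341--1372.

\bibitem{CS} D.~A.~Croydon and D.~Shiraishi, \emph{Scaling limit for random walk on the range of random walk in four dimensions}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{59} (2023), 166--184.

\bibitem{FH} A.~Fribergh and A.~Hammond, \emph{Phase transition for the speed of the biased random walk on the supercritical percolation cluster}, Comm. Pure Appl. Math. \textbf{67} (2014), 173--245.

\bibitem{Golosov} A.~O.~Golosov, \emph{Localization of random walks in one-dimensional random environments}, Comm. Math. Phys. \textbf{92} (1984), 491--506.

\bibitem{Lawler} G.~F.~Lawler, \emph{Cut times for simple random walk}, Electron. J. Probab. \textbf{1} (1996), no.~13.

\bibitem{LL} G.~F.~Lawler and V.~Limic, \emph{Random walk: a modern introduction}, Cambridge University Press, 2010.

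\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on trees and networks}, Cambridge University Press, 2016.

\bibitem{MP} P.~M\"orters and Y.~Peres, \emph{Brownian motion}, Cambridge University Press, 2010.

\bibitem{NP} J.~Neveu and J.~Pitman, \emph{Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion}, S\'eminaire de Probabilit\'es XXIII, Lecture Notes in Math. 1372, Springer, 1989, 239--247.

\bibitem{Shiraishi} D.~Shiraishi, \emph{Graph distance and percolation dimension of three-dimensional Brownian motion}, arXiv:2610.32137.

\bibitem{Sinai} Ya.~G.~Sinai, \emph{The limiting behavior of a one-dimensional random walk in a random medium}, Theory Probab. Appl. \textbf{27} (1982), 256--268.

\bibitem{SAS} A.-S.~Sznitman, \emph{On the anisotropic walk on the supercritical percolation cluster}, Comm. Math. Phys. \textbf{240} (2003), 123--148.

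\end{thebibliography}

\end{document}
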